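\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{defi}{Definition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\title{\bf The space of solutions to the Hessian one equation\\ with infinitely many punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the convex solutions to $\det D^2u=1$ in $\R^n$ minus a closed discrete set, when the total mass of the punctures in the ball of radius $R$ is $O(R^{n/2})$. Modulo equiaffine transformations, they correspond bijectively to the configurations of weighted points with that growth, taken up to rigid motions. The exponent $n/2$ is optimal. The result is a case of a J\"orgens--Calabi--Pogorelov theorem for measures, which also covers periodic measures with defects and Poisson point processes. In the plane, we extend to infinitely connected domains the correspondence between solutions and conformal types found by G\'alvez, Mart\'{\i}nez and Mira.
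\end{abstract}

\section{Introduction}

By the theorem of J\"orgens, Calabi and Pogorelov \cite{Jor1,Cal,Pog}, quadratic polynomials are the only entire convex solutions to
\begin{equation}\label{monge}
\det D^2u=1 .
\end{equation}
New solutions appear when points are deleted from the domain. J\"orgens \cite{Jor2} found those of the once punctured plane. G\'alvez, Mart\'{\i}nez and Mira \cite{GMM} classified those of the finitely punctured plane by their conformal type. Jin and Xiong \cite{JiXi} treated finitely many punctures in $\R^n$, with their positions and masses as parameters. The last two works rely on the expansion at infinity of solutions in exterior domains \cite{FMM,CaLi1}, which is unavailable when the punctures accumulate at infinity.

Two lines of research go beyond that setting. The first one concerns decaying perturbations of \eqref{monge}; see \cite{BLZ,BXZ,LiBa}. The closest result to ours is due to Jin, Tu and Xiong \cite{JTX}. For $n\geq3$ they classify the solutions whose Monge--Amp\`ere measure differs from Lebesgue measure by a measure of finite total variation, and this allows infinitely many punctures with summable masses. The second line concerns periodic or asymptotically periodic data \cite{CaLi2,TeZh}. There, Jin, Li, Tran and Tu \cite{JLTT} have classified the solutions for an arbitrary nonzero periodic measure. In this paper we require neither finite mass nor periodicity.

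Let us fix some conventions. Throughout, $n\geq2$, $B_R$ is the open ball of radius $R$ about the origin, $B=B_1$, and $\cL$ or $|\cdot|$ is Lebesgue measure. The Monge--Amp\`ere measure of a convex function is $Mu(F)=|\partial u(F)|$. Given a closed discrete set $P\subset\R^n$, a \emph{solution with punctures $P$} is a locally convex function on $\R^n\setminus P$ with $Mu=\cL$ there. It extends to a convex function on $\R^n$ \cite[Proposition 2.1]{JiXi}, and then
\begin{equation}\label{masses}
Mu=\cL+\nu,\qquad \nu=\sum_{x\in P}m_x\,\delta_x,\qquad m_x=|\partial u(x)| .
\end{equation}
Punctures of zero mass will be discarded. For $n=2$ these are exactly the removable ones, and $u$ is smooth off $P$. For $n\geq3$, $u$ need not be smooth off $P$ \cite{Moo}. An \emph{equiaffine transformation} replaces $u(x)$ by $u(Lx+b)+\ell(x)$, where $\det L=1$ and $\ell$ is affine.

One may then ask how much mass the punctures can carry before the finite classification breaks down. Our answer is the following: \emph{if $\nu(B_R)=O(R^{n/2})$, every solution to \eqref{masses} is asymptotic to a positive quadratic form $\frac12x\cdot Ax$ with $\det A=1$, and each such $A$ comes from exactly one solution, up to adding affine functions. This is false for every exponent larger than $n/2$.} The theorem behind this statement holds for general measures. It contains the descriptions of the solution spaces in \cite{JiXi,JTX,JLTT}, though not the finer asymptotic estimates of those papers.

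Section 2 introduces the measures we work with and constructs a solution for each $A$. Section 3 proves the classification. Its main difficulty is uniqueness. The difference of two solutions is only known to be $O(|x|^{2-\alpha})$, so the comparison principle does not apply, and the linearized equation is not uniformly elliptic. We show that, for a completely arbitrary measure, such a difference is nevertheless almost harmonic at large scales.

Section 4 returns to the plane and extends the conformal correspondence of \cite{GMM} to infinitely many punctures. Section 5 applies the classification to periodic and random measures, and constructs the examples which show that $n/2$ is optimal.

\section{Construction of the model solutions}

We write $Q_A(x)=\frac12x\cdot Ax$ and $Q=Q_I$. The letters $c,C$ denote positive constants that may change from line to line. The following facts are standard \cite{Fig,Gut}. In them, $D$ is a bounded convex domain and $u,v\in C(\overline D)$ are convex.

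\begin{itemize}
\item[(F1)] $Mu$ depends weakly continuously on $u$ under locally uniform convergence. Its absolutely continuous part is $\det D^2u\,dx$, with $D^2u$ the almost everywhere defined Hessian.
\item[(F2)] The Dirichlet problem for a finite measure is uniquely solvable if the boundary data are affine, or if they are continuous and $D$ is a ball. In the latter case, for fixed boundary data, the solutions converge locally uniformly when the measures converge weakly with bounded mass.
\item[(F3)] If $u\geq v$ on $\partial D$, then $Mv(\{u<v\})\leq Mu(\{u<v\})$. If also $Mu\leq Mv$, then $u\geq v$.
\item[(F4)] If $u=0$ on $\partial D$ and $D\subset B$, then $|u(x)|^n\leq C(n)\dist(x,\partial D)\,Mu(D)$.
\item[(F5)] If $Mv=\cL$ in $D\subset B$ and $v=0$ on $\partial D$, then $v$ is smooth, and each of its derivatives at $x$ is bounded in terms of $n$ and $\dist(x,\partial D)$. An entire convex function with $Mv=\cL$ is a quadratic polynomial.
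\end{itemize}

Let $\mu\geq0$ be a Radon measure on $\R^n$ and let $\kappa>0$. All our ellipsoids have the form $E=TB$ with $T\in GL(n,\R)$. We denote by $r(E)$ and $R(E)$ the shortest and longest semiaxes of $E$, and we put
\[
\delta_\mu(E)=\frac1{|\det T|}\,\sup_f\left|\int f(T^{-1}x)\,d(\mu-\kappa\cL)\right|,
\]
where $f$ runs over the $1$-Lipschitz functions that vanish outside $B$.

\begin{defi}
Let $0\leq\gamma<n$. The measure $\mu$ has \emph{type $\gamma$} and \emph{density $\kappa$} if there are $C_0,\sigma>0$ such that
\begin{equation}\label{type}
\delta_\mu(E)\leq C_0\left(\frac{R(E)^\gamma}{|E|}+r(E)^{-\sigma}\right)\qquad\text{whenever } r(E)\geq1 .
\end{equation}
\end{defi}

This clearly holds if $|\mu-\kappa\cL|(B_R)=O(R^\gamma)$. The second term in \eqref{type} leaves room for oscillating measures, such as those in Section 5. The type is invariant under translations, because $x_0+E\subset(1+|x_0|)E$ if $r(E)\geq1$.

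In the lemmas and proofs of Sections 2 and 3 we take $\kappa=1$, by passing from $(u,\mu)$ to $(\kappa^{-1/n}u,\mu/\kappa)$. We also take $\sigma\leq n-\gamma$ in \eqref{type}.

If $Mu=\mu$, then $u_T(x)=|\det T|^{-2/n}u(Tx)$ has Monge--Amp\`ere measure $\mu_T(F)=\mu(TF)/|\det T|$, and $\delta_{\mu_T}(E)=\delta_\mu(TE)$. Suppose that $|\det L|=1$, and let $\lambda,\Lambda$ be the smallest and largest singular values of $L$. Then \eqref{type} gives
\begin{equation}\label{rho}
\delta_{\mu_L}(B_t)\leq(\rho_L/t)^\sigma\qquad\text{for } t\geq\rho_L:=C_1\max\{\lambda^{-1},\Lambda^{\gamma/(n-\gamma)}\},
\end{equation}
with $C_1$ independent of $L$.

We need two estimates for the construction.

\begin{lem}\label{stab}
Let $D\subset B_{1/2}$ be a convex domain. Let $u,v\in C(\overline D)$ be convex and vanish on $\partial D$, with $Mu=\mu$ and $Mv=\cL$ in $D$. If $\delta:=\delta_\mu(B)\leq1$, then $|u-v|\leq C\delta^\beta$, where $C,\beta>0$ depend only on $n$.
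\end{lem}

\begin{proof}
Testing with $(1-|x|)_+$ gives $\mu(D)\leq C$. Hence $|u|+|v|\leq C\dist(\cdot,\partial D)^{1/n}$ by (F4). For $0<s<1/2$, let $g$ be either of the functions
\[
\big((1+s)v-u-s\big)_+,\qquad \big(u-(1-s)v-s\big)_+ ,
\]
extended by zero. It vanishes within distance $cs^n$ of $\partial D$, so it is $Cs^{-n}$-Lipschitz by the convexity of $u$ and $v$.

Apply (F3) to the sets $\{g>t\}$ and integrate in $t$. We get $\int g\,d\mu\geq(1+s)^n\int g\,dx$ in the first case, and $\int g\,d\mu\leq(1-s)^n\int g\,dx$ in the second. In both cases,
\[
s\int g\,dx\leq\left|\int g\,d(\mu-\cL)\right|\leq Cs^{-n}\delta .
\]
If $\max g\geq s$, then $\int g\,dx\geq cs^{1+n(n+1)}$, and so $s\leq C\delta^\beta$ with $\beta=1/(n^2+2n+2)$. For larger $s$ both functions are thus smaller than $s$, which gives $|u-v|\leq Cs$. If there is no such $s<1/2$, then $\delta\geq c$ and the claim is trivial.
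\end{proof}

The second estimate adapts the iteration of Caffarelli \cite{Caf} and Caffarelli--Li \cite{CaLi1}. Related large-scale estimates appear in \cite{GHO,JLTT}.

\begin{lem}\label{iter}
There are $\alpha\in(0,1/2]$ and $\eta_0,C>0$, depending only on $n$ and $\sigma$, with the following property. Let $0<\rho\leq R$, and assume $\delta_\mu(B_t)\leq(\rho/t)^\sigma$ for $t\geq\rho$. Let $u\geq u(0)=0$ be convex with $Mu=\mu$ in $B_R$. If $|u-Q-\ell|\leq\eta R^2$ in $B_R$ for some affine $\ell$ and some $\eta\leq\eta_0$, then
\[
|u-Q|\leq C\big(\eta+(\rho/t)^\alpha\big)t^2\quad\text{in } B_t,\qquad \rho\leq t\leq R .
\]
\end{lem}

\begin{proof}
Let $\alpha=\min\{\sigma\beta,1/2\}$ and $t_j=\theta^jR$, with $\theta<1/32$ to be fixed. Starting from $Q_0=Q+\ell$ and $e_0=\eta$, we construct quadratic polynomials $Q_j$ with $\det D^2Q_j=1$ and $|u-Q_j|\leq e_jt_j^2$ in $B_{t_j}$.

Assume that $t_j\geq\rho$, $e_j\leq1/100$ and $\|D^2Q_j-I\|\leq1/2$. Rescale $B_{t_j}$ to $B$, and subtract the affine part of $Q_j$ from both $u$ and $Q_j$. Then $D=\{u<1/32\}$ lies between $B_{1/8}$ and $B_{1/2}$. Let $Mv=\cL$ in $D$, with $v=u$ on $\partial D$. Lemma \ref{stab} gives $|u-v|\leq C(\rho/t_j)^\alpha$, and (F3) gives $|v-Q_j|\leq e_j$.

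By (F5), in $B_{1/16}$ the function $v-Q_j$ solves a uniformly elliptic linear equation whose coefficients are uniformly smooth. Hence $\|v-Q_j\|_{C^3(B_{1/32})}\leq Ce_j$. Let $Q_{j+1}$ be the second order Taylor polynomial of $v$ at $0$, and undo the normalization. If $\theta$ is small, depending on $n$, we may take
\[
e_{j+1}=\tfrac12e_j+C(\rho/t_j)^\alpha,\qquad\text{and}\qquad \|D^2Q_{j+1}-D^2Q_j\|\leq Ce_j .
\]
Thus $\sum_{i\leq j}e_i\leq2\eta+C(\rho/t_j)^\alpha$. For small $\eta_0$, the induction continues as long as $t_j/\rho$ exceeds a fixed constant.

Put $\omega(t)=(\eta+(\rho/t)^\alpha)t^2$. We have shown that for each $t\in[\rho,R]$ there is an affine $\ell_t$ with $|u-Q-\ell_t|\leq C\omega(t)$ in $B_t$. Since $u\geq u(0)=0$, we have $|\ell_\rho|\leq C\rho^2$ in $B_\rho$. Moreover $|\ell_s-\ell_{s'}|\leq C\omega(s)\,t/s$ in $B_t$ when $s\leq s'\leq\min\{2s,t\}$. Summing over $s=\rho,2\rho,4\rho,\dots$ and using $\alpha\leq1/2$, we obtain $|\ell_t|\leq C\omega(t)$ in $B_t$.
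\end{proof}

\begin{teo}\label{exist}
Let $\mu$ have type $\gamma<n$ and density $\kappa$. There is $\alpha>0$ such that, for every positive definite symmetric matrix $A$ with $\det A=\kappa$, some convex function $U_A$ on $\R^n$ satisfies
\[
MU_A=\mu,\qquad U_A=Q_A+O(|x|^{2-\alpha})\quad\text{as } |x|\to\infty .
\]
\end{teo}

\begin{proof}
After the change of variables $L=A^{-1/2}$ we may assume that $A=I$ and, by \eqref{rho}, that $\delta_\mu(B_t)\leq(\rho/t)^\sigma$ for $t\geq\rho$. For large $R$, solve $Mv_R=\mu$ in $B_R$ with $v_R=Q$ on $\partial B_R$. By Lemma \ref{stab}, $|v_R-Q|\leq C(\rho/R)^\alpha R^2$. Subtract from $v_R$ a supporting affine function at the origin. Lemma \ref{iter} then gives $|v_R-Q|\leq C\rho^\alpha t^{2-\alpha}$ in $B_t$ for $\rho\leq t\leq R$. Along a sequence $R\to\infty$ these functions converge locally uniformly, and the limit has the required properties by (F1).
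\end{proof}

\section{The classification theorem}

We now determine when the functions $U_A$ exhaust the solution space. A \emph{global solution} for $\mu$ will be a convex function $u:\R^n\to\R$ with $Mu=\mu$. We say that it has \emph{quadratic growth} if $u\leq C(1+|x|^2)$.

\begin{teo}\label{main}
Let $\mu$ be a measure on $\R^n$ of type $\gamma<n$ and density $\kappa$.
\begin{enumerate}
\item The global solutions for $\mu$ with quadratic growth are exactly the functions $U_A+\ell$, where $A$ is positive definite symmetric with $\det A=\kappa$ and $\ell$ is affine. Different pairs $(A,\ell)$ give different solutions.
\item Every global solution has quadratic growth if $\gamma<n/2$, and also if $\gamma=n/2$ and $\mu\geq c\cL$ for some $c>0$.
\end{enumerate}
\end{teo}

For the Hessian one equation this yields the moduli space.

\begin{cor}\label{space}
The solutions to \eqref{monge} with a closed discrete set of punctures and $\nu(B_R)=O(R^{n/2})$, modulo equiaffine transformations, are in bijection with the measures $\nu\geq0$ of closed discrete support and that growth, modulo orientation preserving isometries of $\R^n$.
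\end{cor}

\begin{proof}
Assign to $\nu$ the solution $U_I$ for $\cL+\nu$. By Theorem \ref{main}, each equiaffine class contains a solution with $A=I$, and this solution is determined by its measure up to an affine function. Finally, the change of variables $x\mapsto Lx+b$ preserves the condition $A=I$ exactly when $L$ is orthogonal.
\end{proof}

Uniqueness in Theorem \ref{main} will come from the next result, in which no hypothesis is placed on the measure.

\begin{teo}\label{rigid}
Let $u,v$ be convex functions on $\R^n$ with $Mu=Mv$. Assume that $u=Q_A+o(|x|^2)$ with $A$ positive definite, and that $v-u=O(|x|^{2-\alpha})$ for some $\alpha>0$. Then $v-u$ is affine.
\end{teo}

Its proof follows the compactness scheme of Avellaneda--Lin \cite{AvLi} and Savin \cite{Sav}. For periodic measures, the difference of two solutions is controlled in \cite{JLTT} by a Harnack-type inequality. We use instead an estimate of Alexandrov--Bakelman--Pucci type whose constant is exactly one. The envelope in its proof is the real analogue of one used in pluripotential theory \cite{DDL}, and \eqref{mink} is a real version of an inequality of Dinew \cite{Din}.

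\begin{lem}\label{contact}
Let $u,v$ be convex on $\R^n$ with $Mu=Mv=\mu$, and let $f=u+\lambda(v-u)$ with $\lambda\geq1$. For almost every $y\in\R^n$, the function $f(x)-y\cdot x$ has a unique minimum point $z(y)$ in $\overline B$. For every Borel function $\psi\geq0$ that vanishes outside $B$,
\[
\int_{\R^n}\psi(z(y))\,dy\leq\int\psi\,d\mu .
\]
\end{lem}

\begin{proof}
We first show that for convex functions $g,h$, a Radon measure $m$ and numbers $s,t\geq0$,
\begin{equation}\label{mink}
Mg\geq s^nm,\quad Mh\geq t^nm\quad\Longrightarrow\quad M(g+h)\geq(s+t)^nm .
\end{equation}
On a ball compactly contained in the domain, let $g_j,h_j$ have the boundary values of $g,h$ and the measures $Mg*\chi_j$, $Mh*\chi_j$, where the $\chi_j$ are mollifiers. By (F1) and Minkowski's determinant inequality, $M(g_j+h_j)\geq(s+t)^n\,m*\chi_j$. Now let $j\to\infty$, using (F1) and (F2).

The point $z(y)$ is unique wherever the convex function $y\mapsto\max_{x\in\overline B}(y\cdot x-f(x))$ is differentiable. Let $\Gamma$ be the convex envelope of $f$ on $\overline B$, and let $Z=\{x\in B:\Gamma(x)=f(x)\}$. If $z(y)\in B$, then $z(y)\in Z$ and $y\in\partial\Gamma(z(y))$. So it suffices to prove that $M\Gamma\leq\mu$ on $Z$.

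The convex function $g=\Gamma+(\lambda-1)u$ lies below $\lambda v$ and agrees with it on $Z$. Hence $\partial g\subset\lambda\,\partial v$ at the points of $Z$, and $M\Gamma\leq Mg\leq\lambda^n\mu$ on $Z$. In particular, $M\Gamma$ has a density with respect to $\mu$ on $Z$. Let $F\subset Z$ be a compact set on which this density is at least $s^n$, with $s>1$. By \eqref{mink} with $m=\mu|_F$,
\[
(s+\lambda-1)^n\mu(F)\leq Mg(F)\leq\lambda^n\mu(F).
\]
So $\mu(F)=0$, and the density is at most one.
\end{proof}

\begin{lem}\label{harm}
Let $u_k,v_k$ be convex on $\R^n$ with $Mu_k=Mv_k=\mu_k$. Assume that $u_k\to Q$ locally uniformly and that $0<\ep_k:=\max_{\overline B}|v_k-u_k|\to0$. Then a subsequence of $w_k=(v_k-u_k)/\ep_k$ converges locally uniformly in $B$ to a harmonic function.
\end{lem}

\begin{proof}
By (F1), $\mu_k\to\cL$ weakly. Pass to a subsequence along which the graphs of $w_k$ over $\overline B$ converge in Hausdorff distance to a compact set $G\subset\overline B\times[-1,1]$. Let $w_-(x)\leq w_+(x)$ be the lowest and highest heights of $G$ over $x$. The function $w_-$ is lower semicontinuous. Exchanging $u_k$ and $v_k$ replaces $w_-$ by $-w_+$, so each statement below about $w_-$ has a counterpart for $w_+$.

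Let $t\in(0,1/9)$ run through a sequence tending to $0$, and set
\[
W_t(y)=\min_{x\in\overline B}\left(w_-(x)+\frac{|x-y|^2}{2t}\right).
\]
This function is locally Lipschitz. Where it is differentiable, the minimum is attained only at $z_t(y)=y-t\nabla W_t(y)$. For such $y\in B$,
\begin{equation}\label{move}
\frac{|z_t(y)-y|^2}{2t}\leq w_-(y)-w_-(z_t(y))\leq2 .
\end{equation}
By lower semicontinuity, $W_t\to w_-$ and $|z_t-y|^2/t\to0$ as $t\to0$, boundedly and almost everywhere in $B$. Write $B^t=B_{1-3\sqrt t}$. By \eqref{move}, $z_t(B^t)\subset B$.

Fix $t$. For large $k$, apply Lemma \ref{contact} with $\lambda=t/\ep_k$, that is, to $f=u_k+tw_k$, and call $z^k(y)$ the minimum point. Any limit point of $(z^k(y),w_k(z^k(y)))$ minimizes $Q(x)+ts-y\cdot x$ over $(x,s)\in G$. Therefore, for almost every $y$,
\[
z^k(y)\to z_t(y),\qquad w_k(z^k(y))\to w_-(z_t(y)).
\]
We draw three consequences.

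\emph{First, $w_-=w_+$ almost everywhere.} Take $\psi=(1-w_k)\mathbf 1_B$ in Lemma \ref{contact}. By Fatou's lemma and \eqref{move},
\[
\liminf_{k}\int_B(1-w_k)\,d\mu_k\geq\int_{B^t}\big(1-w_-(z_t(y))\big)\,dy\geq\int_{B^t}(1-w_-)\,dy .
\]
Let $t\to0$ and add the corresponding inequality for $1+w_k$. Since $\mu_k(B)\to|B|$, we obtain $2|B|\geq2|B|+\int_B(w_+-w_-)$.

\emph{Second, they agree almost everywhere with a harmonic function $h$.} For $0\leq\psi\in C_c^\infty(B)$, Lemma \ref{contact} gives in the limit
\begin{equation}\label{push}
\int_B\psi(z_t(y))\,dy\leq\int_B\psi(y)\,dy .
\end{equation}
Taylor's formula turns this into
\[
\int_BW_t\,\Delta\psi=-\int_B\nabla W_t\cdot\nabla\psi\leq C_\psi\int_B\frac{|z_t-y|^2}{t}\,dy .
\]
Letting $t\to0$ we find $\int w_-\Delta\psi\leq0$. Likewise $\int w_+\Delta\psi\geq0$, and Weyl's lemma applies.

\emph{Third, $w_-=w_+=h$ everywhere in $B$.} By \eqref{push}, the preimage in $B$ under $z_t$ of a null subset of $B$ is null. Hence $w_-(z_t(y))=h(z_t(y))$ for almost every $y\in B^t$, and so
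\[
w_-(y)\geq W_t(y)\geq\min_{|x-y|\leq2\sqrt t}h(x).
\]
The first inequality holds at every point, and the second extends to all of $B^t$ by continuity. Thus $w_-\geq h$ in $B$, and likewise $w_+\leq h$.

So the part of $G$ over $B$ is the graph of $h$. This is the asserted convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We may assume $A=I$. Put $e(R)=\min_\ell\max_{\overline B_R}|v-u-\ell|$, with $\ell$ affine. Let $C_n$ be such that a harmonic function bounded by $1$ in $B$ differs from its tangent plane at $0$ by at most $C_n\theta^2$ in $B_\theta$, for all $\theta<1/2$. Fix $\theta$ with $2C_n\theta^2\leq\theta^{2-\alpha/2}$. We claim that
\[
e(\theta R)\leq\theta^{2-\alpha/2}e(R)\qquad\text{for all large } R .
\]
Suppose this fails along $R_k\to\infty$. Then $e(R_k)>0$. Let $\ell_k$ realize $e(R_k)$, and apply Lemma \ref{harm} to $R_k^{-2}u(R_kx)$ and $R_k^{-2}(v-\ell_k)(R_kx)$. Along a subsequence we get $\limsup e(\theta R_k)/e(R_k)\leq C_n\theta^2$, a contradiction.

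For fixed large $R$ it follows that $e(R)\leq\theta^{j(2-\alpha/2)}e(\theta^{-j}R)=O(\theta^{j\alpha/2})$ as $j\to\infty$. So $e(R)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be a global solution with quadratic growth, normalized so that $u\geq u(0)=0$. By (F1) and (F5), $R^{-2}u(Rx)$ converges along some sequence $R\to\infty$ to a form $Q_A$ with $\det A=1$. Apply Lemma \ref{iter} to $u_L$, $L=A^{-1/2}$, along that sequence. As $\eta\to0$, we get $u=Q_A+O(|x|^{2-\alpha})$. Theorem \ref{rigid} shows that $u-U_A$ is affine. Since $u$ determines $A$, the first assertion is proved.

For the second assertion, let $u$ be any global solution. Constants may now depend on $u$. The convex hull of $\partial u(\R^n)$ has an interior point $y_0$, and $u-y_0\cdot x$ tends to infinity with $|x|$. After subtracting an affine function and translating, we may therefore assume that $u\geq u(0)=0$ and that the sections $S_h=\{u<h\}$ are bounded. Put $a(h)=\sup_{S_h}|x|$. By convexity, $a(h)/h$ is nonincreasing. From now on $h$ is large, so that $a(h)\leq Ch$.

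John's lemma, applied to the convex hull of $S_h\cup(-S_h)$, gives an ellipsoid $E_h=T_hB$ with
\[
D_h:=T_h^{-1}S_h\subset B_{1/2},\qquad |D_h|\geq c,\qquad R(E_h)\leq Ca(h).
\]
The sections exhaust $\R^n$, so $r(E_h)\to\infty$. By \eqref{type}, $\mu(S_h)\leq C(|E_h|+a(h)^\gamma)$. Then (F4), applied to $u_{T_h}$ in $D_h$, yields
\begin{equation}\label{alex}
h^n\leq C\dist(0,\partial D_h)\,|E_h|\,\big(|E_h|+a(h)^\gamma\big).
\end{equation}
Since $a(h)^\gamma\leq Ch^{n/2}$, it follows that $|E_h|\geq ch^{n/2}$.

\emph{Step 1: $a(h)^\gamma=o(h^{n/2})$.} This is clear if $\gamma<n/2$. Let $\gamma=n/2$ and $\mu\geq c\cL$, and suppose that $a(h)\geq ch$ for all $h$. Comparison with a quadratic polynomial on a John ellipsoid shows that, for $\ell$ affine,
\begin{equation}\label{vol}
0\leq u-\ell\leq2h\ \text{ on a bounded convex set } F\quad\Longrightarrow\quad |F|\leq Ch^{n/2}.
\end{equation}
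So $|E_h|\leq Ch^{n/2}$, and \eqref{alex} gives $c_1E_h\subset S_h$ for a fixed $c_1>0$.

As $a(h)\geq ch$, there is a unit vector $e$ for which $s=\lim_{t\to\infty}u(te)/t$ is finite. By convexity, $u(x+te)\leq u(x)+st$ for all $x$ and all $t\geq0$. Let $\ell(x)=y\cdot x-b$ support $u$ at $he$. Then $u(he)/h\leq y\cdot e\leq s$, so that $s-y\cdot e=o(1)$ and $b=o(h)$ as $h\to\infty$. Given $N$, consider
\[
F=\{x+te:\ x\in c_1E_h,\ y\cdot x\geq0,\ 0\leq t\leq Nh\}.
\]
On $F$ we have $0\leq u-\ell\leq h+Nh(s-y\cdot e)+b\leq2h$ if $h$ is large. But $|F|\geq cNh|E_h|/a(h)\geq cNh^{n/2}$. For large $N$ this contradicts \eqref{vol}.

\emph{Step 2: $u$ is almost quadratic inside each large section.} By Step 1, $\delta_\mu(E_h)\to0$. The function $u_{T_h}$ takes the value $H=h|\det T_h|^{-2/n}\leq C$ on $\partial D_h$. Let $Mv=\cL$ in $D_h$, with $v=H$ on $\partial D_h$. Lemma \ref{stab} gives $\sup|u_{T_h}-v|\to0$. Since $D_h$ contains a ball of fixed radius, $\min v\leq H-c$. Both $\min v$ and $v(0)$ tend to $0$. Hence $H\geq c$ and, by (F4), $\dist(0,\partial D_h)\geq c$. Thus (F5) bounds the derivatives of $v$ near $0$, uniformly in $h$.

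Fix a small $\eta>0$, and set $L=L_h=|\det T_h|^{-1/n}\,T_h\,D^2v(0)^{-1/2}$. By Taylor's formula for $v$, there is $\theta>0$ independent of $h$ such that, for large $h$ and some affine $\ell$,
\[
|u_L-Q-\ell|\leq\eta R_h^2\ \text{ in } B_{R_h},\qquad LB_{R_h}\subset S_h,\qquad R_h:=\theta|\det T_h|^{1/n}\geq c\sqrt h .
\]

\emph{Step 3: the maps $L_h$ do not degenerate.} In the notation of \eqref{rho}, we have $\lambda R_h\geq c\,r(E_h)\to\infty$ and $(\Lambda R_h)^\gamma\leq Ca(h)^\gamma=o(R_h^n)$. Hence $\rho_L/R_h\to0$. If $\eta$ is small and $C_2$ is a large constant, Lemma \ref{iter} gives $|u_L-Q|\leq t^2/8$ in $B_t$ for $t=C_2\rho_L$. Therefore
\[
LB_{t/2}\subset S_{t^2/4}\subset LB_t .
\]
If $\rho_L=C_1/\lambda$, then $S_{t^2/4}$ contains no ball of radius larger than $C_1C_2$. Otherwise $\Lambda^\gamma=ct^{n-\gamma}$, and $a(t^2/4)^\gamma\geq(\Lambda t/2)^\gamma\geq ct^n$. By the exhaustion property and Step 1, neither can happen for large $t$. So $t$ is bounded independently of $h$, and $\lambda\geq c$.

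We conclude that $B_{c\sqrt h}\subset LB_{R_h}\subset S_h$ for all large $h$. This means that $u$ has quadratic growth.
\end{proof}

\section{The conformal correspondence in the plane}

Let $n=2$. The metric $D^2u$ of a solution with punctures $P$ makes $\R^2\setminus P$ a Riemann surface. The functions
\begin{equation}\label{pq}
p=x_1+iu_{x_2},\qquad q=u_{x_1}+ix_2
\end{equation}
are holomorphic on it \cite{FMM,GMM}. Let $\cS$ be the set of such solutions that have quadratic growth and satisfy $\nu(B_R)=O(R^\gamma)$ for some $\gamma<2$. By Theorem \ref{main}, $\cS$ contains every solution with $\nu(B_R)=O(R)$, and in particular those with finitely many punctures.

On the conformal side, consider $\Omega=\C\setminus\bigcup_jK_j$, where the \emph{holes} $K_j$ form a locally finite family of disjoint closed Jordan regions. Let $\cH(\Omega)$ be the space of continuous functions in $W^{1,2}_{\rm loc}(\C)$ that are constant on each hole. We call $\Omega$ \emph{admissible} if there are $\Phi\in\cH(\Omega)^2$ and $\gamma\in(0,2)$ such that
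\begin{equation}\label{adm}
\sup_{B_R}|\Phi(z)-z|^2+\int_{B_R}|D\Phi-I|^2=O(R^\gamma).
\end{equation}
Domains with finitely many holes are admissible. So is the complement of a locally finite family of disks $\overline B_{r_j}(c_j)$ whose doubles are disjoint, if the doubles that meet $B_R$ have total area $O(R^\gamma)$. Indeed, one takes $\Phi=z-\sum_j\chi((z-c_j)/r_j)(z-c_j)$ with a cutoff function $\chi$.

\begin{teo}\label{conf}
The map that assigns to a solution its conformal structure is a bijection from $\cS$, modulo equiaffine transformations and homotheties $u\mapsto t^2u(\cdot/t)$, onto the set of conformal equivalence classes of admissible domains.
\end{teo}

\begin{remark}
For finitely many punctures this is the correspondence of \cite{GMM}. Homotheties have to be factored out in that case too, since they preserve the conformal type and multiply the masses by $t^2$.
\end{remark}

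The proof needs some linear theory. Let $f\in W^{1,2}_{\rm loc}(B_R)$ be continuous, and constant on each $K_j\cap B_R$. We call $f$ \emph{$\Omega$-harmonic} if $\int\nabla f\cdot\nabla g=0$ for all $g\in\cH(\Omega)$ with compact support in $B_R$.

We shall use the following criterion. Let $f$ be continuous on $\C$ and constant on each hole. Suppose that on $\Omega$ it is the real part of a holomorphic function, with finite Dirichlet integral on bounded sets. Then $f$ belongs to $\cH(\Omega)$ and is $\Omega$-harmonic. To see this, work in a fixed disk and let $V$ be the finite set of values of $f$ on the holes meeting it. Put $\chi_\ep(t)=\int_0^t\mathbf 1_{\{\dist(s,V)>\ep\}}\,ds$. The functions $\chi_\ep\circ f$ are constant near the holes and converge uniformly to $f$ with bounded energy, so $f\in\cH(\Omega)$. The same truncation approximates a test function $g$ in energy by functions whose gradient has compact support in $\Omega$. For those, Stokes' theorem gives the orthogonality.

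\begin{lem}\label{lin}
Let $\Omega$ be admissible and let $\ep>0$. There are $C,R_0$ such that every $\Omega$-harmonic function $f$ in $B_R$ satisfies, for $R_0\leq r\leq R$,
\begin{gather*}
\osc_{B_{R/2}}f\leq C\|\nabla f\|_{L^2(B_R)},\qquad \|\nabla f\|_{L^2(B_{R/2})}\leq C\osc_{B_R}f,\\
\osc_{B_r}f\leq C(r/R)^{1-\ep}\osc_{B_R}f .
\end{gather*}
Moreover, if $X=z+o(|z|)$ has $\Omega$-harmonic components on $\C$, then every $\Omega$-harmonic function $f=O(|z|)$ on $\C$ is an affine function of $X$.
\end{lem}

\begin{proof}
For a disk $D\Subset B_R$, the function $(f-\max_{\partial D}f)_+\mathbf 1_D$ lies in $\cH(\Omega)$, because holes are connected. Testing with it shows that $f$ obeys the maximum principle, and so does $-f$. Estimating the oscillation on circles by the Cauchy--Schwarz inequality, we get the Courant--Lebesgue bound
\begin{equation}\label{CL}
(\osc_{B_s(z)}f)^2\log(t/s)\leq C\int_{B_t(z)}|\nabla f|^2,\qquad s<t .
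\end{equation}
This gives the first inequality. The second one is Caccioppoli's inequality. It follows from \eqref{adm} by testing with $\chi(\Phi/R)^2(f-f(0))$, where $\chi$ equals $1$ on $B_{3/5}$ and is supported in $B_{3/4}$.

Now let $|f_k|\leq1$ be $\Omega$-harmonic in $B_{R_k}$, with $R_k\to\infty$. By the above, a subsequence of $f_k(R_kz)$ converges locally uniformly in $B_{1/2}$ and weakly in $W^{1,2}(B_{1/2})$. For $\psi\in C_c^\infty(B_{1/2})$, the test functions $\psi(\Phi(R_kz)/R_k)$ converge to $\psi$ in $W^{1,2}$, by \eqref{adm}. So the limit is harmonic.

Arguing by contradiction as for Theorem \ref{rigid}, we obtain two consequences for each fixed $\theta<1/4$ and all large $R$, with $C$ an absolute constant. The first is $\osc_{B_{\theta R}}f\leq C\theta\osc_{B_R}f$, whose iteration gives the third inequality. The second is $e(\theta R)\leq C\theta^2e(R)$, where $e(R)=\min_\ell\sup_{B_R}|f-\ell\circ X|$. If $f=O(|z|)$, its iteration gives $e\equiv0$.
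\end{proof}

\begin{proof}[Proof of Theorem \ref{conf}]
\emph{The map is well defined.} Equiaffine transformations and homotheties preserve the conformal type. Let $u\in\cS$. By Theorem \ref{main} we may assume that $u=Q+O(|x|^{2-\alpha})$. By convexity, $y=x+O(|x|^{1-\alpha/2})$ for $y\in\partial u(x)$.

We use Lewy's classical coordinate $z=(x+y)/2$. Its inverse $x=X(z)$ is the minimum point of $u(x)+\frac12|x-2z|^2$. It is a Lipschitz map on $\C$, with $X=z+O(|z|^{1-\alpha/2})$. The fibers over $P$ are the convex bodies $(x+\partial u(x))/2$. They are the holes of a domain $\Omega$, and $X:\Omega\to\R^2\setminus P$ is a conformal diffeomorphism because $z=(p+q)/2$.

On $\Omega$ the matrix $DX=2(I+D^2u)^{-1}$ is symmetric with trace $2$, and on the holes it vanishes. In both cases $|DX-I|^2=2(1-\det DX)$. Hence
\[
\int_{B_R}|DX-I|^2=2\big(|B_R|-|X(B_R)|\big)=O(R^{2-\alpha/2}).
\]
So $\Omega$ is admissible, with $\Phi=X$. By \eqref{pq}, the components of $X$ are $\Omega$-harmonic.

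\emph{The map is onto.} Let $\Omega$ satisfy \eqref{adm}, and let $\Omega_k$ be the complement of the holes that meet $B_{2^k}$. Let $p_k$ and $q_k$, both of the form $z+O(1/z)$, map $\Omega_k$ conformally onto a vertical and a horizontal slit domain, respectively. By the construction in \cite[Section 2]{GMM}, $X_k=(\Re p_k,\Im q_k)$ is an orientation preserving diffeomorphism of $\Omega_k$ onto a finitely punctured plane, and there is a convex solution $u_k$ there with $\nabla u_k\circ X_k=(\Re q_k,\Im p_k)$. The components of $X_k$, extended by constants to the holes, are $\Omega_k$-harmonic.

For large $k$ the holes of $\Omega_k$ lie in $B_{2^{k+1}}$, by \eqref{adm}. Take $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. Then $\Psi_k=z+\chi(2^{-k}z)(\Phi-z)$ lies in $\cH(\Omega_k)^2$. Testing with $X_k-\Psi_k$, cut off near infinity, gives $\int(DX_k-I)\cdot D(X_k-\Psi_k)=0$. Therefore
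\[
\int_\C|DX_k-I|^2\leq\int_\C|D\Psi_k-I|^2\leq C2^{k\gamma}.
\]
The difference $V_k=X_{k+1}-X_k$ is $\Omega$-harmonic in $B_{2^k}$. Lemma \ref{lin} with $\ep=(2-\gamma)/4$ gives
\[
\osc_{B_r}V_k+\|DV_k\|_{L^2(B_r)}\leq Cr^{\gamma/2}(r/2^k)^\ep,\qquad R_0\leq r\leq2^{k-2}.
\]
So $X_k-X_k(0)$ converges locally uniformly and in $W^{1,2}_{\rm loc}$ to an $\Omega$-harmonic map $X$, with
\begin{equation}\label{energy}
\int_{B_R}|DX-I|^2=O(R^\gamma).
\end{equation}
By \eqref{CL} and \eqref{energy}, $X(Rz)/R\to z$ locally uniformly. Thus $X:\C\to\R^2$ is proper and onto, and $P=\bigcup_jX(K_j)$ is closed and discrete.

After adding constants, $p_k$ and $q_k$ converge on $\Omega$ to holomorphic functions $p,q$ with $X=(\Re p,\Im q)$. The Jacobian $\det DX=\Re(p'\overline{q'})$ is nonnegative, and by \eqref{energy} it is not identically zero. So $p,q$ are univalent by Hurwitz's theorem, and $\Re(p'/q')>0$ by the minimum principle. Hence $X|_\Omega$ is a local diffeomorphism. Being a locally uniform limit of injective maps, it is injective. It omits $P$: if $X(z_0)=X(K_j)$ with $z_0\in\Omega$, points of $\Omega$ near $K_j$ would share their images with points near $z_0$. Thus $X:\Omega\to\R^2\setminus P$ is a diffeomorphism.

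Put $Y=(\Re q,\Im p)$. After translations and the addition of affine functions, the $u_k$ converge to a convex function $u$ on $\R^2$ with $\nabla u\circ X=Y$ on $\Omega$. Since $DY$ is the cofactor matrix of $DX$, the function $u$ solves \eqref{monge} off $P$, and $X$ is conformal for the metric $D^2u$. No puncture $X(K_j)$ is removable. Otherwise the bounded holomorphic function $X^{-1}$ would have a limit there, whereas it accumulates at every point of $\partial K_j$.

It remains to see that $u\in\cS$. The function $s=\Delta u-2\geq0$ satisfies
\[
(s\circ X)\det DX=|DX|^2-2\det DX\leq2|DX-I|^2,
\]
so $\int_{B_R}s=O(R^\gamma)$. The largest eigenvalue of $D^2u$ is at most $1+s+\sqrt s$. Hence, for large $R$, there is $t\in(R,2R)$ such that $\partial B_t$ misses $P$ and the curve $\nabla u(\partial B_t)$ has length at most $2\pi t+CR^{\gamma/2}$. As $u$ is strictly convex, this curve bounds $\partial u(B_t)$, whose area is $\pi t^2+\nu(B_t)$. The isoperimetric inequality gives $\nu(B_R)=O(R^{1+\gamma/2})$. Also, $\partial u(B_R)$ has diameter $O(R)$, so $u$ has quadratic growth.

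\emph{The map is injective.} Let $u,\tilde u\in\cS$ be normalized as in the first part, with associated maps $X,\widetilde X$. Let $F:\Omega\to\widetilde\Omega$ be biholomorphic. The ends given by holes are isolated and of annular type, while the end at infinity is either non-isolated or a punctured disk. So $F$ matches holes with holes, and infinity with infinity. By the criterion above, $Z=\widetilde X\circ F$ extends to an $\Omega$-harmonic map on $\C$. We claim that $Z=O(|z|)$.

Since $\widetilde X$ satisfies \eqref{adm}, the $L^2$ norm of $\nabla\log|\widetilde X|-z/|z|^2$ on $B_{2^{j+1}}\setminus B_{2^j}$ decays geometrically in $j$. By the conformal invariance of the Dirichlet integral, there is $s_0$ such that
\begin{equation}\label{log}
\int_{\{s<|Z|<se^l\}}\big|\nabla\log|Z|\big|^2\leq2\pi l+C,\qquad s\geq s_0,\quad l>0 .
\end{equation}
We may take $s_0\geq\sup_B|Z|$. Let $R$ be large. If $\min_{\partial B_R}|Z|=s_0e^l$ with $l>0$, the integral in \eqref{log} for $s=s_0$ is at least $2\pi l^2/\log R$, by the formula for the capacity of an annulus. So $l\leq\log R+C$, that is, $\min_{\partial B_R}|Z|\leq C_3R$.

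Next suppose that $\sup_{B_R}|Z|=2C_3Re^l$ with $l>0$. By the maximum principle, $|Z|$ takes all the values between $2C_3R$ and $2C_3Re^l$ on each circle $\partial B_t$, $R<t<2R$. The integral in \eqref{log} for $s=2C_3R$ is then at least $cl^2$. So $l\leq C$, and the claim is proved.

By Lemma \ref{lin}, $Z=NX+b$ for a matrix $N$ and a vector $b$. Thus $x\mapsto Nx+b$ is an orientation preserving conformal map from the metric $D^2u$ to the metric $D^2\tilde u$. Both have determinant one, so $N^tD^2\tilde u(Nx+b)N=(\det N)D^2u(x)$. Therefore $\tilde u(Nx+b)-(\det N)u(x)$ is affine, which completes the proof.
\end{proof}

\section{Examples and optimality of the exponent}

We first give measures to which Theorem \ref{main} applies although $|\mu-\kappa\cL|(B_R)$ may grow like $R^n$.

\begin{cor}\label{random}
Let $\mu$ be a random measure such that the masses $\mu(z+[0,1)^n)$, $z\in\Z^n$, are independent and identically distributed, with mean $\kappa>0$ and a finite exponential moment. Almost surely, $\mu$ has type $0$, and its global solutions are exactly the functions $U_A+\ell$ with $\det A=\kappa$.
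\end{cor}

\begin{proof}
Write the masses as $\kappa+\xi_z$. For an integer $N\geq2$, parallelepipeds cut out at most $N^C$ subsets $Z$ of $\Z^n\cap B_N$. By Bernstein's inequality and the Borel--Cantelli lemma, almost surely there is $C$ such that $|\sum_{z\in Z}\xi_z|\leq C(\#Z)^{1/2}\log N$ for all these $N$ and $Z$.

Let $E=TB$ with $r=r(E)\geq1$, and put $V=|\det T|\geq\max\{R(E),r^n\}$. The unit cubes that meet $E$ lie in $\Pi=T[-C,C]^n$, which contains $O(V)$ lattice points. Also $\sum_{z\in\Pi}|\xi_z|\leq\sum_{z\in\Pi}(2\kappa+\xi_z)\leq CV$. So replacing $\mu-\kappa\cL$ by $\sum\xi_z\delta_z$ in the integral that defines $\delta_\mu(E)$ changes it by at most $CV/r$.

Divide $\Pi$ into $m^n$ congruent parallelepipeds, with $m=\lceil V^{1/(4n)}\rceil$, and replace the test function by a constant on each one. This costs at most $CV/m$, and what remains is at most $Cm^nV^{1/2}\log(2V)$. Hence $\delta_\mu(E)\leq Cr^{-1/4}$, and Theorem \ref{main} applies.
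\end{proof}

The corollary covers a Poisson point process, as well as the Hessian one equation with unit masses at its points. It also covers every nonzero $\Z^n$-periodic measure, for which $\xi_z=0$. In that case Theorem \ref{rigid} shows that $u(x+z)-u(x)$ is affine for each $z\in\Z^n$. So $u$ is a quadratic polynomial plus a periodic function, and we recover the Liouville theorem of \cite{JLTT}. By Theorem \ref{main}, the classification in Corollary \ref{random} persists if $\mu$ is replaced by any $\mu'\geq0$ with $|\mu'-\mu|(B_R)=O(R^\gamma)$, $\gamma<n/2$.

Finally, we show that the exponent in Theorem \ref{main} and Corollary \ref{space} cannot be raised. The use of an obstacle problem to create point masses is in the spirit of \cite{Moo}.

\begin{teo}\label{sharp}
For every $n\geq2$ and $\gamma\in(n/2,n)$, there is a solution to \eqref{monge} with a closed discrete set of punctures and $\nu(B_R)=O(R^\gamma)$ that does not have quadratic growth.
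\end{teo}

\begin{proof}
Put $b=(\gamma-1)/(n-1)\in(0,1)$, $T=\operatorname{diag}(2,2^b,\dots,2^b)$ and $\tau=2^{2\gamma/n}$. Then $\det T=2^\gamma$, $\tau^n=(\det T)^2$ and $\tau>\max\{2,2^{2b}\}$. With $\varphi(x)=(\sqrt{1+|x|^2}-\sqrt2)_+$, define
\[
u_0(x)=N\Big(\sqrt{1+|x|^2}+\sum_{k\geq0}\tau^k\varphi(T^{-k}x)\Big).
\]
The sum is locally finite. If $|x|>1$, then $1<|T^{-k}x|\leq2$ for some $k\geq0$, and the $k$-th term has Hessian determinant at least $c$ at $x$. Hence $Mu_0\geq\cL$ if $N$ is large. On the box $\Pi_j=T^j[-1,1]^n$ only the terms with $k\leq j+C$ occur. Since $\varphi(x)\leq|x|$ and $\tau>2$,
\[
u_0\leq C\sum_{k\leq j+C}\tau^k2^{j-k}\leq C\tau^j\qquad\text{on } \Pi_j .
\]

Let $P$ be the set of vertices of the boxes $\Pi_j$, $j\geq0$. Let $u$ be the supremum of all convex functions $v$ on $\R^n$ with $Mv\geq\cL$ and $v\leq u_0$ on $P$. By convexity, $u_0\leq u\leq C\tau^j$ on $\Pi_j$. The family is closed under maxima and increasing limits, so $u$ belongs to it.

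In a closed ball disjoint from $P$, replace $u$ by the solution to $Mv=\cL$ with the same boundary values. The new function lies above $u$, by (F3). It is continuous and has a local supporting plane at each point, so it is convex and belongs to the family. It must therefore equal $u$. Thus $Mu=\cL$ off $P$, and we discard from $P$ any point of zero mass.

The bound on $\Pi_{j+1}$ gives $|T^jy|\leq C\tau^j$ for $y\in\partial u(\Pi_j)$. Hence $Mu(\Pi_j)\leq C\tau^{jn}2^{-j\gamma}=C2^{j\gamma}$. As $P\cap B_{2^{j+1}}\subset\Pi_j$, we obtain $\nu(B_R)=O(R^\gamma)$. On the other hand, at the points $x_k=2T^ke_n$ we have $u(x_k)/|x_k|^2\geq c(\tau/2^{2b})^k\to\infty$.
\end{proof}

\begin{thebibliography}{CaLi2}\small

\bibitem[AvLi]{AvLi} M. Avellaneda, F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} {\bf 40} (1987), 803--847.

\bibitem[BLZ]{BLZ} J. Bao, H. Li, L. Zhang, Monge--Amp\`ere equation on exterior domains, \emph{Calc. Var. Partial Differential Equations} {\bf 52} (2015), 39--63.

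\bibitem[BXZ]{BXZ} J. Bao, J. Xiong, Z. Zhou, Existence of entire solutions of Monge--Amp\`ere equations with prescribed asymptotic behaviors, arXiv:1809.05421.

\bibitem[Caf]{Caf} L. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation, \emph{Ann. of Math.} {\bf 131} (1990), 135--150.

\bibitem[CaLi1]{CaLi1} L. Caffarelli, Y.Y. Li, An extension to a theorem of J\"orgens, Calabi, and Pogorelov, \emph{Comm. Pure Appl. Math.} {\bf 56} (2003), 549--583.

\bibitem[CaLi2]{CaLi2} L. Caffarelli, Y.Y. Li, A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 21} (2004), 97--120.

\bibitem[Cal]{Cal} E. Calabi, Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens, \emph{Michigan Math. J.} {\bf 5} (1958), 105--126.

\bibitem[DDL]{DDL} T. Darvas, E. Di Nezza, C.H. Lu, The metric geometry of singularity types, \emph{J. Reine Angew. Math.} {\bf 771} (2021), 137--170.

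\bibitem[Din]{Din} S. Dinew, An inequality for mixed Monge--Amp\`ere measures, \emph{Math. Z.} {\bf 262} (2009), 1--15.

\bibitem[FMM]{FMM} L. Ferrer, A. Mart\'{\i}nez, F. Mil\'an, An extension of a theorem by K. J\"orgens and a maximum principle at infinity for parabolic affine spheres, \emph{Math. Z.} {\bf 230} (1999), 471--486.

\bibitem[Fig]{Fig} A. Figalli, \emph{The Monge--Amp\`ere equation and its applications}, European Mathematical Society, 2017.

\bibitem[GMM]{GMM} J.A. G\'alvez, A. Mart\'{\i}nez, P. Mira, The space of solutions to the Hessian one equation in the finitely punctured plane, \emph{J. Math. Pures Appl.} {\bf 84} (2005), 1744--1757.

\bibitem[GHO]{GHO} M. Goldman, M. Huesmann, F. Otto, Quantitative linearization results for the Monge--Amp\`ere equation, \emph{Comm. Pure Appl. Math.} {\bf 74} (2021), 2483--2560.

\bibitem[Gut]{Gut} C.E. Guti\'errez, \emph{The Monge--Amp\`ere equation}, 2nd ed., Birkh\"auser, 2016.

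\bibitem[JLTT]{JLTT} T. Jin, Y.Y. Li, H.V. Tran, X. Tu, A Liouville theorem for convex functions with periodic Monge--Amp\`ere measure, arXiv:2511.15021.

\bibitem[JTX]{JTX} T. Jin, X. Tu, J. Xiong, Sharp global Alexandrov estimates and entire solutions of Monge--Amp\`ere equations, arXiv:2602.06477.

\bibitem[JiXi]{JiXi} T. Jin, J. Xiong, Solutions of some Monge--Amp\`ere equations with isolated and line singularities, \emph{Adv. Math.} {\bf 289} (2016), 114--141.

\bibitem[Jor1]{Jor1} K. J\"orgens, \"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$, \emph{Math. Ann.} {\bf 127} (1954), 130--134.

\bibitem[Jor2]{Jor2} K. J\"orgens, Harmonische Abbildungen und die Differentialgleichung $rt-s^2=1$, \emph{Math. Ann.} {\bf 129} (1955), 330--344.

\bibitem[LiBa]{LiBa} Z. Liu, J. Bao, Asymptotic behavior of solutions to the Monge--Amp\`ere equations with slow convergence rate at infinity, arXiv:2202.06461.

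\bibitem[Moo]{Moo} C. Mooney, Solutions to the Monge--Amp\`ere equation with polyhedral and Y-shaped singularities, \emph{J. Geom. Anal.} {\bf 31} (2021), 9509--9526.

\bibitem[Pog]{Pog} A.V. Pogorelov, On the improper convex affine hyperspheres, \emph{Geom. Dedicata} {\bf 1} (1972), 33--46.

\bibitem[Sav]{Sav} O. Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} {\bf 32} (2007), 557--578.

\bibitem[TeZh]{TeZh} E.V. Teixeira, L. Zhang, Global Monge--Amp\`ere equation with asymptotically periodic data, arXiv:1406.1386.

\end{thebibliography}

\end{document}
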